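\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\hu}{\hat u}
\newcommand{\vp}{\varphi}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rd}{\,\mathrm d}

\begin{document}

\title[Euler--Poisson in Burgers coordinates]{A short proof of the global
convergence from bipolar to unipolar Euler--Poisson equations with vacuum}
\author{Claude}
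\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the bipolar Euler--Poisson equations in $\R^d$, $d\ge3$, with far
field vacuum, small densities and expanding initial velocities. Qian, Zhao and
Zhu proved that regular solutions exist globally, with bounds independent of
the electron-to-ion mass ratio, and that they converge at an explicit rate to
solutions of the unipolar equations when this ratio tends to zero. We give a
short proof of these results. Each fluid is written in the Lagrangian
coordinates of its own Burgers flow. The unbounded convection then disappears,
and every coefficient except one damping term is integrable in time, so the
global solution comes from a single contraction on $[0,\infty)$. The
construction includes the mass ratio zero, which turns the limit into
continuous dependence on a parameter. It also gives a weighted error estimate
that holds for all times with one constant.
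\end{abstract}

\maketitle

\section{Introduction}

A plasma of ions ($\nu=i$) and electrons ($\nu=e$) in a weak magnetic field is
modelled by the bipolar Euler--Poisson equations
\begin{equation}\label{BEP}
\begin{cases}
\pa_t\rho_\nu+\dive(\rho_\nu u_\nu)=0,\\[2pt]
m_\nu\pa_t(\rho_\nu u_\nu)+m_\nu\dive(\rho_\nu u_\nu\otimes u_\nu)
 +\D(A_\nu\rho_\nu^{\gamma_\nu})=z_\nu\rho_\nu\D\vp,\\[2pt]
\Delta\vp=\rho_i-\rho_e,
\end{cases}
\end{equation}
for $t\ge0$ and $x\in\R^d$. The unknowns are the densities $\rho_\nu\ge0$, the
velocities $u_\nu$ and the electric potential $\vp$. The charges are
$(z_e,z_i)=(-1,1)$, and $A_\nu>0$, $\gamma_\nu>1$ are constants. We measure time
on the electron scale, so that $m_e=1$ and $m_i=\eps^{-2}$ with
$\eps\in(0,1]$. We prescribe
\begin{equation}\label{data}
(\rho_\nu,u_\nu)|_{t=0}=(\rho_\nu^0,u_\nu^0),\qquad
(\rho_\nu,\D\vp)(t,x)\to0\quad\text{as }|x|\to\infty .
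\end{equation}
As $\eps\to0$, the ions cease to respond to the pressure and to the field. One
expects the electrons to obey the unipolar equations
\begin{equation}\label{UEP}
\begin{cases}
\pa_t\rho_e+\dive(\rho_eu_e)=0,\\[2pt]
\pa_t(\rho_eu_e)+\dive(\rho_eu_e\otimes u_e)+\D(A_e\rho_e^{\gamma_e})
 =-\rho_e\D\vp,\\[2pt]
\Delta\vp=\beta(t,x)-\rho_e,
\end{cases}
\end{equation}
in which the doping profile $\beta$ is the limiting ion density.

Away from vacuum, this limit was justified by Xi--Zhao \cite{XZ} and, globally
in time near constant states, by Li--Wang--Zhao \cite{LWZ}. The theory of smooth
solutions with vacuum starts from the symmetrization of
Makino--Ukai--Kawashima \cite{MUK}. Serre \cite{Se} and Grassin \cite{Gr}
showed that solutions of the Euler equations are global when the density is
small and the velocity is expanding. The velocity then stays close to the
solution of the Burgers problem
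\begin{equation}\label{burgers}
\pa_t\hu_\nu+(\hu_\nu\cdot\D)\hu_\nu=0,\qquad \hu_\nu|_{t=0}=u_\nu^0 .
\end{equation}
Blanc--Danchin--Ducomet--Ne\v casov\'a \cite{BDDN} and Danchin--Ducomet
\cite{DD} extended this to one fluid with Poisson coupling, and
Choi--Jung--Lee \cite{CJL} treated Riesz couplings. Qian--Zhao--Zhu \cite{QZZ}
obtained global solutions of \eqref{BEP} uniformly in $\eps$, together with
the convergence to \eqref{UEP} and its rate. Our purpose is to give a simpler
proof of their three theorems.

The main obstacle is that $\hu_\nu$ grows linearly in $x$. In \cite{QZZ} one
first cuts off $\hu_\nu$ and the initial densities and solves the truncated
problem locally in time. The cut-offs are removed one after the other. In
between, the solution is continued by a bootstrap on weighted differential
inequalities, which rest on decay estimates for the higher derivatives of
$\hu_\nu$. The one-fluid proof in \cite{BDDN} also combines a cut-off of $\hu$
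with such inequalities. We instead use the straight characteristics of
\eqref{burgers} as coordinates. No cut-off, local existence theorem, bootstrap
or continuation argument is then needed, and the decay rates are read off from
the change of variables.

We write $|f|_\ell$ and $\|f\|_m$ for the norms of $L^\ell(\R^d)$ and
$H^m(\R^d)$, and put $2^*=2d/(d-2)$. For integers $m\ge1$ let
\begin{align*}
\Gamma_m&=\{f\in L^\infty:\D f\in H^{m-1}\},&
 \|f\|_{\Gamma_m}&=|f|_\infty+\|\D f\|_{m-1},\\
X_m&=\{f\in L^{2^*}:\D f\in H^{m-1}\},&
 \|f\|_{X_m}^2&=\textstyle\sum_{1\le|\alpha|\le m}|\pa^\alpha f|_2^2 .
\end{align*}
Set $\Gamma=\Gamma_s=L^\infty\cap\dot H^1\cap\dot H^s$ and
$\Xi=\{f:\D f\in\Gamma\}$, with $\|f\|_\Xi=\|\D f\|_\Gamma$. Decay is measured
by
\[
\|f\|_{\Gamma(t)}=|f|_\infty+\sup_{1\le\sigma\le s}
 (1+t)^{\sigma-\frac d2}\|f\|_{\dot H^\sigma},
\]
and is expressed through the exponents
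\[
\theta_\nu=\frac{\gamma_\nu-1}2,\qquad p_\nu=\frac1{\theta_\nu},\qquad
b_\nu=\min\{1,d\theta_\nu\}.
\]
Weak convergence in an intersection of spaces is meant in each factor, with
the weak-$*$ topology on $L^\infty$. Weak convergence in $\Xi$ means that the
gradients converge weakly in $\Gamma$ and that the values at $x=0$ converge,
uniformly in $t$ for time-dependent functions. We use the class of solutions
of \cite{QZZ}.

\begin{definition}\label{def}
A distributional solution $(\rho_\nu,u_\nu,\vp)$ of \eqref{BEP}--\eqref{data}
on $[0,T]\times\R^d$ is \emph{regular} if, for all $s'\in[0,s)$,
\begin{itemize}
\item[(A)] $\rho_\nu\ge0$ and $\rho_\nu^{\theta_\nu}\in
 C([0,T];H^{s'}_\loc)\cap L^\infty(0,T;\Gamma\cap L^q)$;
\item[(B)] $(u_\nu-\hu_\nu,\D\vp)\in C([0,T];H^{s'}_\loc)\cap
 L^\infty(0,T;\Gamma)$;
\item[(C)] $m_\nu(\pa_tu_\nu+(u_\nu\cdot\D)u_\nu)=z_\nu\D\vp$ where
 $\rho_\nu=0$.
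\end{itemize}
Regular solutions of \eqref{UEP} are defined in the same way, with $\nu=e$.
\end{definition}

Condition (C) presupposes that $\pa_tu_\nu$ is a function. It may be a
classical derivative, or a locally integrable weak derivative with (C) holding
almost everywhere; the proof covers both readings. Uniqueness of $\vp$ is
always meant up to a function of $t$.

The first theorem gives global solutions with bounds independent of $\eps$.

\begin{theorem}\label{thm1}
Let $d,s\ge3$ be integers, and suppose that for $\nu=i,e$
\begin{equation}\label{par}
\begin{gathered}
s>\frac d2+1,\qquad \frac d{d-1}<q<\infty,\qquad
1<\gamma_\nu<1+\min\Big\{\frac23,\frac{2d}{d+q}\Big\},\\
p_\nu\in\mathbb N\quad\text{or}\quad s<p_\nu+\frac12 .
\end{gathered}
\end{equation}
Given $\kappa,M>0$, there are $c_0,C>0$, depending only on
$\kappa,M,d,s,q$ and the $\gamma_\nu,A_\nu$, with the following property. If
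$\eps\in(0,1]$ and
\begin{itemize}
\item[$(\mathrm A_1)$] $\|u_\nu^0\|_\Xi\le M$ and
 $\operatorname{dist}(\operatorname{Sp}\D u_\nu^0(x),(-\infty,0])\ge\kappa$
 for all $x\in\R^d$,
\item[$(\mathrm A_2)$] $\rho_\nu^0\ge0$,
 $\|(\rho_\nu^0)^{\theta_\nu}\|_\Gamma\le c_0$ and
 $|(\rho_\nu^0)^{\theta_\nu}|_q\le M$,
\end{itemize}
then \eqref{BEP}--\eqref{data} has a unique regular solution on every interval
$[0,T]$. For all $t\ge0$,
\begin{align}
\big\|\big(\rho_\nu^{\theta_\nu},\sqrt{m_\nu}(u_\nu-\hu_\nu)\big)(t)
 \big\|_{\Gamma(t)}+(1+t)^{-\frac dq}|\rho_\nu^{\theta_\nu}(t)|_q
 &\le C(1+t)^{-b_\nu},\label{dec1}\\
\|\D\vp(t)\|_{\Gamma(t)}+(1+t)^{-\frac dq}|\D\vp(t)|_q
 &\le C(1+t)^{1-\min\{d,p_i,p_e\}}.\label{dec2}
\end{align}
\end{theorem}

The second theorem identifies the limit $\eps\to0$.

\begin{theorem}\label{thm2}
Let the data depend on $\eps$ and satisfy the hypotheses of
Theorem~\ref{thm1} with fixed $\kappa$ and $M$. Suppose that, as $\eps\to0$,
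\[
(\rho_\nu^0)^{\theta_\nu}\rightharpoonup(\bar\rho_\nu^0)^{\theta_\nu}
 \ \text{ weakly in }\Gamma\cap L^q,\qquad
u_\nu^0\rightharpoonup\bar u_\nu^0\ \text{ weakly in }\Xi .
\]
Let $\bar\hu_\nu$ solve \eqref{burgers} with data $\bar u_\nu^0$. Put
$\bar u_i=\bar\hu_i$, and let $\bar\rho_i$ solve the continuity equation with
velocity $\bar u_i$ and data $\bar\rho_i^0$. Then, on every interval $[0,T]$,
the system \eqref{UEP} with $\beta=\bar\rho_i$, data
$(\bar\rho_e^0,\bar u_e^0)$ and the far field condition in \eqref{data} has a
unique regular solution $(\bar\rho_e,\bar u_e,\bar\vp)$. As $\eps\to0$,
\begin{align*}
\rho_\nu^{\theta_\nu}&\rightharpoonup\bar\rho_\nu^{\theta_\nu}
 &&\text{weakly-$*$ in }L^\infty(0,T;\Gamma\cap L^q),\\
(u_e-\hu_e,\D\vp)&\rightharpoonup(\bar u_e-\bar\hu_e,\D\bar\vp)
 &&\text{weakly-$*$ in }L^\infty(0,T;\Gamma),\\
\hu_\nu&\rightharpoonup\bar\hu_\nu
 &&\text{weakly-$*$ in }L^\infty(0,T;\Xi),\\
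u_i-\hu_i&\to0&&\text{strongly in }L^\infty(0,T;\Gamma).
\end{align*}
\end{theorem}

The third theorem gives the rate of convergence.

\begin{theorem}\label{thm3}
In the setting of Theorem~\ref{thm2}, suppose that the $u_\nu^0$ do not depend
on $\eps$, that $(\bar\rho_\nu^0)^{\theta_\nu}$ and $\D u_i^0$ belong to
$\dot H^{s+1}$, and that
$\|(\rho_\nu^0)^{\theta_\nu}-(\bar\rho_\nu^0)^{\theta_\nu}\|_\Gamma\le\eps^r$
for some $r>0$. Then there is a constant $C_1$, independent of $\eps$ and $t$,
such that
\[
\big\|\big(\rho_\nu^{\theta_\nu}-\bar\rho_\nu^{\theta_\nu},\,
 u_\nu-\bar u_\nu\big)(t)\big\|_{\Gamma(t)}
 \le C_1\eps^{\min\{r,1\}}(1+t)^{-b_\nu},\qquad t\ge0 .
\]
In particular, the error is $O(\eps^{\min\{r,1\}})$ in $L^\infty(0,T;\Gamma)$
for every finite $T$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{QZZ}. That paper also
assumes $\gamma_\nu<1+\min\{4/q,4/(d+1)\}$ and smallness in $L^q$. Its
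constants may depend on $|u_\nu^0(0)|$, and the constant in its error estimate
may depend on $T$.
\end{remark}

\begin{remark}
We use several ideas from earlier work. Reducing global existence to a problem
of local type by a change of variables goes back to \cite{Se}. The formula
\eqref{gradu} and the exponents $b_\nu$ come from \cite{Gr}; there and in
\cite{BDDN}, the Burgers flow serves to estimate $\hu$ itself. Lagrangian
coordinates rescaled by $1+t$ appear in Parmeshwar--Had\v zi\'c--Jang
\cite{PHJ}, for free boundary flows with nearly linear velocity. From
\cite{QZZ} we take the unknown $\eps^{-1}(u_i-\hu_i)$, the $\dot H^1$ norm for
differences, and the use of the full velocity $\bar u_e$ at the highest order.
Bounding iterates in a high norm and contracting in a low one is the scheme of
Kato \cite{Ka}. Our contribution is to carry out the whole nonlinear
construction in Burgers coordinates, with one coordinate system for each
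fluid. No result of \cite{QZZ} is used.
\end{remark}

The change of variables is made in \S\ref{s2}. The linear and nonlinear
estimates are proved in \S\ref{s3} and combined in \S\ref{s4}. We deduce
Theorems~\ref{thm1} and \ref{thm2} in \S\ref{s5}, and Theorem~\ref{thm3} in
\S\ref{s6}. The appendix contains the calculus inequalities we need.

\section{Reformulation and main strategy}\label{s2}

From now on \eqref{par} and $(\mathrm A_1)$ are in force, and $C$ depends only
on the quantities listed in Theorem~\ref{thm1}. We drop the index $\nu$ when
only one fluid is involved. For a vector field $u$, the matrix $\D u$ has
entries $\pa_ku^{(j)}$ in row $j$ and column $k$. The canonical basis of
$\R^d$ is $\xi_1,\dots,\xi_d$.

\subsection{Symmetrization and the limit system}
Put $\delta_\nu=m_\nu^{-1/2}$, and define $W_\nu=(n_\nu,v_\nu)$ by
\begin{equation}\label{var}
\rho_\nu=\lambda_\nu n_\nu^{p_\nu},\qquad u_\nu=\hu_\nu+\delta_\nu v_\nu,
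\qquad \lambda_\nu=\big(\theta_\nu^2/(A_\nu\gamma_\nu)\big)^{p_\nu/2}.
\end{equation}
With $E=\D\vp$, the equations for one fluid become
\begin{equation}\label{MUK}
\pa_tn+u\cdot\D n+\theta n\dive u=0,\qquad
\pa_tu+(u\cdot\D)u+\delta^2\theta n\D n=\delta^2zE .
\end{equation}
For $W=(n,v)$ and a $d\times d$ matrix $H$, let
\[
\cA_j(W)=\begin{pmatrix}v^{(j)}&\theta n\xi_j^\top\\
 \theta n\xi_j&v^{(j)}I\end{pmatrix},\qquad
\cD(H)=\begin{pmatrix}\theta\operatorname{tr}H&0\\0&H\end{pmatrix}.
\]
The matrices $\cA_j(W)$ are symmetric and linear in $W$. Let
$f_\nu(\zeta)=\zeta^{p_\nu}$ if $p_\nu\in\mathbb N$, and
$f_\nu(\zeta)=|\zeta|^{p_\nu}$ otherwise. We study the system
\begin{equation}\label{S}
\begin{cases}
\pa_tW_\nu+\hu_\nu\cdot\D W_\nu+\cD_\nu(\D\hu_\nu)W_\nu
 +\delta_\nu\sum_j\cA_{\nu,j}(W_\nu)\pa_jW_\nu=\delta_\nu z_\nu(0,E),\\[2pt]
E=\D\Delta^{-1}\sum_{\mu=i,e}z_\mu\lambda_\mu f_\mu(n_\mu),\qquad
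W_\nu|_{t=0}=(n_\nu^0,0).
\end{cases}
\end{equation}
By \eqref{burgers}, its first line implies \eqref{MUK}, and the two are
equivalent when $\delta>0$.

A \emph{solution} of \eqref{S} on $[0,T]$ is a distributional solution in
$L^\infty(0,T;X_s)$. For such a solution $E\in L^\infty(0,T;X_s)$, by
Lemma~\ref{power} and \eqref{newton}. Hence $\pa_tW$ is locally bounded and $W$
is locally Lipschitz in $(t,x)$.

System \eqref{S} makes sense for all $(\delta_i,\delta_e)\in[0,1]^2$. If
$\delta_i=0$, the ion equations are linear ordinary differential equations
along the lines $y+tu_i^0(y)$, and they give
\begin{equation}\label{ion}
v_i=0,\qquad n_i(t,y+tu_i^0(y))
 =n_i^0(y)\det(I+t\D u_i^0(y))^{-\theta_i}.
\end{equation}
Thus $(\delta_i,\delta_e)=(\eps,1)$ corresponds to \eqref{BEP}, and
$(\delta_i,\delta_e)=(0,1)$ to \eqref{UEP} with $\beta=\rho_i$ transported by
$\hu_i$.

\subsection{Coordinates carried by the Burgers flow}
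Let $G=\D u^0$, and set
\[
\Phi(t,y)=\frac{y+tu^0(y)}{1+t},\qquad P=\D\Phi=\frac{I+tG}{1+t},\qquad
K=(G-I)P^{-1}.
\]
Compositions and inverses of $\Phi$ are taken in $y$, at fixed $t$.

\begin{lemma}\label{flow}
For every $t\ge0$, the map $\Phi(t,\cdot)$ is a diffeomorphism of $\R^d$, with
$\det P\ge1/C$ and $\|(P,P^{-1},K)\|_\Gamma\le C$. The classical solution of
\eqref{burgers} is given by $\hu(t,(1+t)\Phi(t,y))=u^0(y)$, and
\begin{equation}\label{gradu}
\D\hu\big(t,(1+t)\Phi(t,y)\big)=\frac I{1+t}+\frac{K(t,y)}{(1+t)^2}.
\end{equation}
\end{lemma}

\begin{proof}
An eigenvalue $\omega$ of $G(y)$ satisfies $|1+t\omega|\ge t\kappa$ and
$|1+t\omega|\ge1-Ct$. Hence $1+t\le C|1+t\omega|$. Since $P=I$ at $t=0$, this
gives $\det P\ge1/C$. Clearly $\|P\|_\Gamma\le C$. Cramer's rule and
Lemmas~\ref{prod} and \ref{super} now bound $P^{-1}$ and $K$ in $\Gamma$. By
Hadamard's theorem \cite{Ha}, a $C^1$ map of $\R^d$ whose Jacobian matrix has
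a bounded inverse is a diffeomorphism. The formula for $\hu$ is the method of
characteristics. Differentiating it gives $(1+t)\D\hu=GP^{-1}$, and
\eqref{gradu} follows from $G=P+(G-I)/(1+t)$.
\end{proof}

By Lemma~\ref{change}, composition with $\Phi$ or $\Phi^{-1}$ is therefore
bounded on $L^\ell$, $H^m$, $X_m$ and $\Gamma_m$ for $m\le s+1$, uniformly in
$t$. We use this freely. In particular, $\hu$ is bounded in
$L^\infty(0,T;\Xi)$.

The new unknowns are
\begin{equation}\label{U}
U_\nu(t,y)=(N_\nu,V_\nu)(t,y)
 =(1+t)^{b_\nu}\,W_\nu\big(t,(1+t)\Phi_\nu(t,y)\big).
\end{equation}
In the variables $(t,y)$, the operator $\pa_t+\hu\cdot\D_x$ becomes $\pa_t$,
and $\pa_{x_j}$ becomes $(1+t)^{-1}\sum_k(P^{-1})_{kj}\pa_k$. Since
$\D\Delta^{-1}$ is homogeneous of degree $-1$,
\begin{equation}\label{E}
\begin{split}
E(t,x)&=\sum_{\mu=i,e}z_\mu\lambda_\mu(1+t)^{1-b_\mu p_\mu}
 E_\mu\Big(t,\frac x{1+t}\Big),\\
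E_\mu&=\D\Delta^{-1}\big(f_\mu(N_\mu)\circ\Phi_\mu^{-1}\big).
\end{split}
\end{equation}
So \eqref{S} is equivalent to the following problem for $U=(U_i,U_e)$, again
in the class $L^\infty(0,T;X_s)$:
\begin{equation}\label{L}
\cL_\nu U_\nu+\delta_\nu\cQ_\nu(U_\nu,U_\nu)=\delta_\nu F_\nu(U),\qquad
U_\nu|_{t=0}=(n_\nu^0,0),
\end{equation}
where
\begin{align*}
\cL&=\pa_t+\frac\Lambda{1+t}+\frac{\cD(K)}{(1+t)^2},\qquad
 \Lambda=\cD(I)-b=\operatorname{diag}\big(d\theta-b,\,(1-b)I\big),\\
\cQ(U,U')&=(1+t)^{-1-b}\sum_{j,k}(P^{-1})_{kj}\,\cA_j(U)\,\pa_kU',\\
F_\nu(U)&=z_\nu\sum_{\mu=i,e}z_\mu\lambda_\mu(1+t)^{b_\nu+1-b_\mu p_\mu}\,
 (0,E_\mu\circ\Phi_\nu).
\end{align*}

\subsection{Strategy of the proof}
The choice of $b_\nu$ makes $\Lambda_\nu\ge0$. All the other time weights in
\eqref{L} are integrable. Indeed, $b_\mu p_\mu=\min\{p_\mu,d\}$, and
$p_\mu>3$ by \eqref{par}. If $d\ge4$, then $b_\mu p_\mu>3\ge b_\nu+2$. If
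$d=3$, then $b_\mu p_\mu=3$ and $b_\nu=3/p_\nu<1$. In both cases there is
$\eta>0$ such that, for all $\mu$ and $\nu$,
\begin{equation}\label{g}
\max\big\{(1+t)^{-2},\,(1+t)^{-1-b_\nu},\,(1+t)^{b_\nu+1-b_\mu p_\mu}\big\}
 \le g(t):=(1+t)^{-1-\eta}.
\end{equation}
Thus \eqref{L} on $[0,\infty)$ behaves like a symmetric hyperbolic system on a
time interval of finite length $\int_0^\infty g$. We solve it by contraction
in $X_s$, with no use of $L^q$.

Integrability is recovered afterwards. The operator $\cL$ contains no spatial
derivative and is block diagonal. Since $\Lambda\ge0$, the density part and the
velocity part of a solution of $\cL Z=h$ each satisfy
\begin{equation}\label{ode}
|Z(t,y)|\le C\Big(|Z(0,y)|+\int_0^t|h(\tau,y)|\rd\tau\Big).
\end{equation}

\section{The linearized problem and the nonlinear terms}\label{s3}

\subsection{Linear estimates}
Consider
\begin{equation}\label{lin}
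\pa_tZ+\sum_ka_k\pa_kZ+\frac{\Lambda Z}{1+t}+BZ=h,\qquad Z|_{t=0}=Z_0,
\end{equation}
where $\Lambda\ge0$ is a constant diagonal matrix and the matrices $a_k(t,y)$
are symmetric.

\begin{lemma}\label{linear}
Let $0<T\le\infty$, and let $(\cH,\cH_0,m)$ be either $(X_s,X_1,s)$ or
$(H^{s-1},L^2,s-1)$. Suppose that
$\sum_k\|a_k(t)\|_{\Gamma_s}+\|B(t)\|_{\Gamma_m}\le Lg(t)$.
\begin{itemize}
\item[(i)] If $Z_0\in\cH$ and $h\in L^1(0,T;\cH)$, then \eqref{lin} has a
solution in $L^\infty(0,T;\cH)$ with
\begin{equation}\label{est}
\|Z(t)\|_\cH\le e^{CL}\Big(\|Z_0\|_\cH+\int_0^t\|h\|_\cH\rd\tau\Big).
\end{equation}
\item[(ii)] If $h\in L^1(0,T;\cH_0)$, every solution with
$Z,\D Z\in L^\infty_\loc([0,T);\cH_0)$ satisfies \eqref{est} with $\cH_0$ in
place of $\cH$. In particular, solutions are unique in this class, which
contains the solution in \textup{(i)}.
\end{itemize}
\end{lemma}

\begin{proof}
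The scalar product of $\cH$, or of $\cH_0$, is a sum of terms
$\int\pa^\alpha Z\cdot\pa^\alpha Z'$. Suppose that $Z$ and $\D Z$ lie in the
space in question. The symmetry of $a_k$ gives
\[
\int a_k\pa_k\pa^\alpha Z\cdot\pa^\alpha Z
 =-\frac12\int(\pa_ka_k)\pa^\alpha Z\cdot\pa^\alpha Z,
\]
and Lemma~\ref{prod} bounds $[\pa^\alpha,a_k]\pa_kZ$ and $BZ$. Therefore, in
either space,
\begin{equation}\label{acc}
\Big|\sum_k\langle a_k\pa_kZ,Z\rangle\Big|+|\langle BZ,Z\rangle|
 \le CLg\|Z\|^2,\qquad \langle\Lambda Z,Z\rangle\ge0 .
\end{equation}
In (ii) the equation gives $\pa_tZ\in L^1_\loc([0,T);\cH_0)$. We may thus take
its scalar product with $Z$, and Gr\"onwall's inequality proves (ii).

For (i) we follow Friedrichs \cite{Fr}. Let $J_\ell$ be convolution with an even
nonnegative mollifier of width $1/\ell$; it is a self-adjoint contraction of
$\cH$. Replacing $a_k\pa_k$ by $J_\ell a_k\pa_kJ_\ell$ turns \eqref{lin} into a
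linear ordinary differential equation in $\cH$. Its solution $Z_\ell$ satisfies
\eqref{est}, by \eqref{acc} applied to $J_\ell Z_\ell$ and to $Z_\ell$. Any
weak-$*$ limit of the $Z_\ell$ in $L^\infty(0,T;\cH)$ solves \eqref{lin} and
satisfies \eqref{est}.
\end{proof}

If $\|\tilde U(t)\|_{X_s}\le R$, the operator
$Z\mapsto\cL Z+\delta\cQ(\tilde U,Z)$ has the form \eqref{lin}. By
Lemmas~\ref{flow} and \ref{prod} and by \eqref{g}, it satisfies the hypothesis
above with $m=s$ and $L=C(1+R)$.

\subsection{Estimates of the nonlinear terms}

\begin{lemma}\label{nonlinear}
For every $t\ge0$,
\begin{gather}
\|\cQ(Z,U)\|_{X_1}\le Cg\|Z\|_{X_1}\|U\|_{X_s},\qquad
\|\cQ(Z,U)\|_{X_s}\le Cg\|Z\|_{X_s}\|U\|_{X_{s+1}},\label{Q}\\
|\cQ(U,U)|_q\le Cg\|U\|_{X_s}^2 .\label{Qq}
\end{gather}
Moreover $F(0)=0$, and if $\|U\|_{X_s},\|U'\|_{X_s}\le R$, then
\begin{equation}\label{F}
\|F(U)-F(U')\|_{X_m}\le Cg\,(R^{p_i-1}+R^{p_e-1})\|U-U'\|_{X_m},
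\qquad m\in\{1,s\}.
\end{equation}
\end{lemma}

\begin{proof}
The expression $\cQ(Z,U)$ is $(1+t)^{-1-b}$ times a sum of products of entries
of $Z$, $P^{-1}$ and $\D U$. The product of the last two factors has norm at
most $C\|U\|_{X_s}$ in $\Gamma_{s-1}$, and at most $C\|U\|_{X_{s+1}}$ in
$\Gamma_s$. So \eqref{Q} follows from Lemma~\ref{prod}(b). Next,
$U\in L^{2^*}\cap L^\infty$ and $\D U\in L^2\cap L^\infty$. Hence
$|U||\D U|\in L^{d/(d-1)}\cap L^\infty\subset L^q$, which gives \eqref{Qq}.
Finally, the linear map
\[
\varrho\mapsto\big(\D\Delta^{-1}(\varrho\circ\Phi_\mu^{-1})\big)\circ\Phi_\nu
\]
is bounded from $H^{m-1}$ to $X_m$, uniformly in $t$, by \eqref{newton}.
Together with Lemma~\ref{power} and \eqref{g}, this proves \eqref{F}.
\end{proof}

\section{Global-in-time well-posedness of the reformulated system}\label{s4}

\begin{proposition}\label{main}
There is $c_1>0$, depending only on the quantities listed in
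Theorem~\ref{thm1}, such that for all $(\delta_i,\delta_e)\in[0,1]^2$ and all
data with $\|n_\nu^0\|_{X_s}\le c_1$, problem \eqref{L} has a solution on
$[0,\infty)$ with
\[
\sup_{t\ge0}\|U(t)\|_{X_s}\le1 .
\]
On any interval $[0,T]$, problem \eqref{L} has at most one solution in
$L^\infty(0,T;X_s)$.
\end{proposition}

\begin{proof}
For $R\in(0,1]$, let $\mathcal S$ be the closed ball of radius $R$ in
$L^\infty(0,\infty;X_s)$, with the metric of $L^\infty(0,\infty;X_1)$. It is
complete, by weak lower semicontinuity of the $X_s$ norm. For
$\tilde U\in\mathcal S$, Lemma~\ref{linear} defines $U=\mathcal T\tilde U$ by
\[
\cL_\nu U_\nu+\delta_\nu\cQ_\nu(\tilde U_\nu,U_\nu)
 =\delta_\nu F_\nu(\tilde U),\qquad U_\nu|_{t=0}=(n_\nu^0,0).
\]
Since $p_\mu>3$, estimates \eqref{est} and \eqref{F} give
$\sup_t\|U\|_{X_s}\le C(c_1+R^3)$. So $\mathcal T$ maps $\mathcal S$ into
itself if $CR^2\le1/2$ and $Cc_1\le R/2$.

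If also $U'=\mathcal T\tilde U'$, then $U-U'$ vanishes at $t=0$ and
\begin{equation}\label{diff}
\begin{split}
\cL_\nu(U_\nu-U_\nu')+\delta_\nu\cQ_\nu(\tilde U_\nu,U_\nu-U_\nu')
={}&-\delta_\nu\cQ_\nu(\tilde U_\nu-\tilde U_\nu',U_\nu')\\
&+\delta_\nu\big(F_\nu(\tilde U)-F_\nu(\tilde U')\big).
\end{split}
\end{equation}
By Lemma~\ref{nonlinear}, the right-hand side has $X_1$ norm at most
$CRg\|\tilde U-\tilde U'\|_{X_1}$. Lemma~\ref{linear}(ii) yields
\[
\sup_t\|U-U'\|_{X_1}\le CR\,\sup_t\|\tilde U-\tilde U'\|_{X_1}.
\]
Choose $R$ small, and then $c_1$. The map $\mathcal T$ is a contraction of
$\mathcal S$, and its fixed point solves \eqref{L}.

Two solutions $U,U'\in L^\infty(0,T;X_s)$ of any size satisfy \eqref{diff} with
$\tilde U=U$ and $\tilde U'=U'$. The same estimates give
$\|(U-U')(t)\|_{X_1}\le C'\int_0^t\|U-U'\|_{X_1}\rd\tau$, where $C'$ depends on
their norms. Hence $U=U'$.
\end{proof}

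\section{Uniform estimates and convergence for the original system}\label{s5}

We now take $(\delta_i,\delta_e)=(\eps,1)$ and allow $\eps=0$. Since
$\Gamma\cap L^q\subset X_s$, hypothesis $(\mathrm A_2)$ gives
$\|n_\nu^0\|_{X_s}\le c_1$ if $c_0$ is small. Let $U$ be the solution in
Proposition~\ref{main}, and let $W$ be the corresponding solution of \eqref{S}.
Sections~\ref{s51} and \ref{s52} prove Theorem~\ref{thm1}.

\subsection{Decay and regularity}\label{s51}
Apply \eqref{ode} to the density part of \eqref{L}. With \eqref{Qq}, this gives
$|N_\nu(t)|_q\le C$. By \eqref{par} we have $p_\mu qd/(q+d)\ge q$, so
$f_\mu(N_\mu)$ is bounded in $L^{qd/(q+d)}$. Then \eqref{newton} and
Lemma~\ref{power} show that $E_\mu$ is bounded in $L^q\cap X_{s+1}$, uniformly
in $t$. For any function $f$, scaling and interpolation give
\begin{equation}\label{scale}
\Big\|f\Big(\frac\cdot{1+t}\Big)\Big\|_{\Gamma(t)}\le C\|f\|_{X_s},\qquad
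\Big|f\Big(\frac\cdot{1+t}\Big)\Big|_q=(1+t)^{\frac dq}|f|_q .
\end{equation}
We apply \eqref{scale} to $U_\nu\circ\Phi_\nu^{-1}$ and to $E_\mu$. In view of
\eqref{U} and \eqref{E}, this proves \eqref{dec1} and \eqref{dec2}, once we
check that $W$ defines a regular solution with $\D\vp=E$.

On $[0,T]$ the function $W$ is continuous and bounded in $X_s$. By Rellich's
theorem, $W\in C([0,T];H^{s'}_\loc)$ for $s'<s$. Each $f_\mu(n_\mu)$ is
continuous and bounded in $L^2$, hence weakly continuous in $L^2$ as a function
of $t$. So $E$ is weakly continuous in $X_1$. Being bounded in $X_s$, it too
belongs to $C([0,T];H^{s'}_\loc)$. Taking $s'>d/2+1$, we see that $\D W$ and
$E$ are continuous, and \eqref{S} shows that $W$ is $C^1$.

The first equation in \eqref{MUK} preserves the sign of $n_\nu$ along the
particle paths of $u_\nu$. Hence $n_\nu\ge0$ and
$f_\nu(n_\nu)=n_\nu^{p_\nu}$. Define $(\rho_\nu,u_\nu)$ by \eqref{var}, and let
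$\vp(t,x)=\int_0^1x\cdot E(t,\tau x)\rd\tau$, so that $\D\vp=E$. Then
\eqref{MUK} gives \eqref{BEP} and condition (C). The far field condition holds
because elements of $X_s$ tend to zero at infinity. We have obtained a regular
solution of \eqref{BEP} if $\eps>0$, and of \eqref{UEP} with $\beta=\rho_i$ if
$\eps=0$.

\subsection{Uniqueness}\label{s52}
Let $\eps>0$, and let $(\rho_\nu,u_\nu,\vp)$ be any regular solution on
$[0,T]$. Define $W$ by \eqref{var}. By Proposition~\ref{main}, it suffices to
show that $W$ solves \eqref{S} and lies in $L^\infty(0,T;X_s)$.

By (A) and (B), $n_\nu\in L^\infty(0,T;X_s)$ and
$v_\nu\in L^\infty(0,T;\Gamma)$, and $n_\nu$, $u_\nu$, $\D n_\nu$, $\D u_\nu$
and $\D\vp$ are continuous. Let $E$ be as in \eqref{S}. The field $\D\vp-E$ is
harmonic and tends to zero at infinity, so $\D\vp=E$.

The continuity equation shows that $\rho$ is $C^1$. For $a>0$ it gives
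\[
(\pa_t+u\cdot\D)(\rho+a)^\theta+\theta\rho(\rho+a)^{\theta-1}\dive u=0 .
\]
Letting $a\to0$ in the sense of distributions, we get the first equation in
\eqref{MUK}. The second follows by dividing the momentum equation by $\rho$
where $\rho>0$, and from (C) where $\rho=0$. Thus $W$ is $C^1$ and satisfies
\eqref{S}, and $U$ satisfies \eqref{L}.

It remains to show that $v\in L^\infty(0,T;L^{2^*})$. Since $U$ is bounded and
$\D U\in H^{s-1}\subset L^{2^*}$, both $\cQ(U,U)$ and $F(U)$ lie in
$L^\infty(0,T;L^{2^*})$. As $V|_{t=0}=0$, the claim follows from \eqref{ode}.
This proves Theorem~\ref{thm1}.

For $\eps=0$, take $W_i$ from \eqref{ion} and apply the same argument to the
electrons alone. It shows that the regular solution of \eqref{UEP} with
$\beta=\rho_i$ is unique.

\subsection{The vanishing mass-ratio limit}
We prove Theorem~\ref{thm2}, marking the dependence on $\eps$ by a superscript.
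The data $u_\nu^{0,\eps}$ are bounded in $C^2_\loc$ as $\eps\to0$, so they
converge to $\bar u_\nu^0$ in $C^1_\loc$. By this and by weak lower
semicontinuity of norms, the limit data satisfy $(\mathrm A_1)$ and
$(\mathrm A_2)$. Let $\bar W$ be the solution of \eqref{S} with these data and
$(\delta_i,\delta_e)=(0,1)$. By \S\S\ref{s51}--\ref{s52} and \eqref{ion}, it
gives $\bar\rho_i$ and the unique regular solution
$(\bar\rho_e,\bar u_e,\bar\vp)$.

The maps $\Phi_\nu^\eps$ converge locally uniformly, and their inverses have a
common Lipschitz constant. So the inverses converge locally uniformly too, and
by Lemma~\ref{flow} so does $\hu_\nu^\eps$, with limit $\bar\hu_\nu$. Being
bounded in $L^\infty(0,T;\Xi)$, it converges weakly-$*$ there.

The $W^\eps$ are bounded in $L^\infty(0,T;X_s)$. By \eqref{S}, they are locally
Lipschitz in $(t,x)$, uniformly in $\eps$. Every sequence $\eps\to0$ therefore
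has a subsequence along which $W^\eps$ converges locally uniformly to some
$W\in L^\infty(0,T;X_s)$. Then $f_\mu(n_\mu^\eps)\rightharpoonup f_\mu(n_\mu)$
weakly-$*$ in $L^\infty(0,T;L^2)$, so $E^\eps$ converges weakly-$*$ to the field
of $W$. Each product in \eqref{S} has one factor converging locally uniformly
and one converging weakly-$*$ in $L^\infty$. Hence $W$ solves the same problem
as $\bar W$, and $W=\bar W$ by uniqueness. The whole family thus converges,
and the bounds \eqref{dec1}--\eqref{dec2} give the stated weak-$*$ limits.
Finally, $u_i^\eps-\hu_i^\eps=\eps v_i^\eps$ tends to zero in
$L^\infty(0,T;\Gamma)$. \qed

\section{Error estimates for all times}\label{s6}

Assume the hypotheses of Theorem~\ref{thm3}. The coordinates $\Phi_\nu$ are now
independent of $\eps$. So $U$ and the limit $\bar U$ solve \eqref{L} with the
same $\cL$, $\cQ$ and $F$, for the parameters $(\delta_i,\delta_e)=(\eps,1)$ and
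$(\bar\delta_i,\bar\delta_e)=(0,1)$ respectively. In this section $C$ may also
depend on the $\dot H^{s+1}$ norms in Theorem~\ref{thm3}.

\subsection{One more derivative for the limit}

\begin{lemma}\label{more}
One has $\sup_{t\ge0}\|\bar U(t)\|_{X_{s+1}}\le C$.
\end{lemma}

\begin{proof}
For the ions, \eqref{ion} gives $\bar V_i=0$ and
$\bar N_i=(1+t)^{b_i-d\theta_i}\,\bar n_i^0(\det P_i)^{-\theta_i}$. Here
$b_i\le d\theta_i$, $\bar n_i^0\in X_{s+1}$, and $P_i$ is bounded in
$\Gamma_{s+1}$. Lemmas~\ref{prod} and \ref{super} give the claim.

For the electrons, let $Y=(\bar n_e,\bar u_e)$ and $Y_{kl}=\pa_k\pa_lY$. By
\eqref{MUK}, $\pa_tY+\sum_j\cA_j(Y)\pa_jY=-(0,\bar E)$, where
$\cA_j(Y)=\hu^{(j)}I+\cA_j(\bar W_e)$. Differentiating twice gives an equation
that is linear in the $Y_{kl}$:
\begin{multline}\label{Ykl}
\pa_tY_{kl}+\sum_j\cA_j(Y)\pa_jY_{kl}\\
+\sum_j\big(\cA_j(\pa_kY)Y_{jl}+\cA_j(\pa_lY)Y_{kj}+\cA_j(Y_{kl})\pa_jY\big)
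=-(0,\pa_k\pa_l\bar E).
\end{multline}
Put $Z_{kl}(t,y)=(1+t)^{2+b}\,Y_{kl}(t,(1+t)\Phi(t,y))$. By \eqref{gradu} and
\eqref{U},
\[
(\pa_jY)\big(t,(1+t)\Phi\big)=\frac{(0,\xi_j)}{1+t}+R_j,\qquad
R_j=\frac{(0,K\xi_j)}{(1+t)^2}
 +\frac{\sum_k(P^{-1})_{kj}\pa_k\bar U_e}{(1+t)^{1+b}},
\]
and $\|R_j\|_{\Gamma_{s-1}}\le Cg$. Inserted in the second line of \eqref{Ykl},
the terms $(0,\xi_j)/(1+t)$ contribute $(2+\cD(I))Y_{kl}/(1+t)$. The weight in
the definition of $Z_{kl}$ subtracts $(2+b)/(1+t)$ from this coefficient.
Therefore
\[
\pa_tZ_{kl}+\cQ(\bar U_e,Z_{kl})+\frac{\Lambda Z_{kl}}{1+t}+(BZ)_{kl}=h_{kl},
\]
where $B$ is linear in the $R_j$, so that $\|B\|_{\Gamma_{s-1}}\le Cg$. The
fields $\bar E_\mu$ are bounded in $X_{s+1}$ by \S\ref{s51}, so \eqref{E} and
\eqref{g} give $\|h\|_{s-1}\le Cg$.

We know that $Z\in L^\infty_\loc([0,\infty);H^{s-2})$ with $s-2\ge1$, and that
$Z|_{t=0}=\D^2(\bar n_e^0,u_e^0)\in H^{s-1}$. By Lemma~\ref{linear} with
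$\cH=H^{s-1}$, the function $Z$ coincides with the solution in part (i), and
so is bounded in $H^{s-1}$ on $[0,\infty)$. Finally,
\[
Z_{kl}\circ\Phi^{-1}=\pa_k\pa_l(\bar U_e\circ\Phi^{-1})
 +(1+t)^{b-1}\big(0,\pa_k(K\circ\Phi^{-1})\xi_l\big).
\]
The last term is bounded in $H^{s-1}$, because $b\le1$ and $\|K\|_\Gamma\le C$.
Hence $\bar U_e\circ\Phi^{-1}$ is bounded in $X_{s+1}$, and so is $\bar U_e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
The error $Z=U-\bar U$ satisfies $\|Z(0)\|_{X_s}\le C\eps^r$ and
\[
\cL_\nu Z_\nu+\delta_\nu\cQ_\nu(U_\nu,Z_\nu)
=-\cQ_\nu(\delta_\nu U_\nu-\bar\delta_\nu\bar U_\nu,\bar U_\nu)
 +\delta_\nu F_\nu(U)-\bar\delta_\nu F_\nu(\bar U).
\]
Since $|\delta_\nu-\bar\delta_\nu|\le\eps$, Lemmas~\ref{nonlinear} and
\ref{more} bound the right-hand side in $X_s$ by $Cg(\|Z\|_{X_s}+\eps)$. By
Lemma~\ref{linear},
\[
\|Z(t)\|_{X_s}\le C\Big(\eps^r+\eps+\int_0^tg\,\|Z\|_{X_s}\rd\tau\Big).
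\]
As $g$ is integrable, Gr\"onwall's inequality gives
$\sup_t\|Z(t)\|_{X_s}\le C\eps^{\min\{r,1\}}$. We have
$u_\nu-\bar u_\nu=\delta_\nu(v_\nu-\bar v_\nu)$, because $\bar v_i=0$. The
theorem now follows from \eqref{U} and \eqref{scale}. \qed

\appendix
\section{Basic lemmas}

Besides the Sobolev embeddings, we use three classical facts.

First, if $\D f\in L^2$ and $f\in L^\ell$ for some $\ell<\infty$, then
$|f|_{2^*}\le C|\D f|_2$ \cite[Theorem 8.3]{LL}. Hence $X_m$ is a Hilbert space
and $\Gamma\cap L^q\subset X_s$. If $m>d/2$, then $X_m\subset\Gamma_m$, and the
elements of $X_m$ tend to zero at infinity.

Second, the Gagliardo--Nirenberg inequality \cite{Ni} states that
\begin{equation}\label{GN}
|\D^jf|_{2l/j}\le C|f|_\infty^{1-j/l}|\D^lf|_2^{j/l},\qquad 1\le j\le l .
\end{equation}

Third, for $\varrho\in L^2$, the field $\D\Delta^{-1}\varrho$ is the
convolution of $\varrho$ with a multiple of $x/|x|^d$. It lies in $X_1$, is
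curl free, and has divergence $\varrho$. Plancherel's theorem and the
Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} give, for
$m\ge1$ and $d/(d-1)<q<\infty$,
\begin{equation}\label{newton}
\|\D\Delta^{-1}\varrho\|_{X_m}\le C\|\varrho\|_{m-1},\qquad
|\D\Delta^{-1}\varrho|_q\le C|\varrho|_{\frac{qd}{q+d}} .
\end{equation}

The first lemma collects the product estimates.

\begin{lemma}\label{prod}
Let $k>d/2$ be an integer. Then:
\begin{itemize}
\item[(a)] $\|af\|_m\le C\|a\|_{\Gamma_k}\|f\|_m$ for $0\le m\le k$;
\item[(b)] $\Gamma_k$ is an algebra, and
 $\|af\|_{X_m}\le C\|a\|_{\Gamma_k}\|f\|_{X_m}$ for $m\in\{1,k\}$;
\item[(c)] $|[\pa^\alpha,a]\pa_jf|_2\le C\|a\|_{\Gamma_s}\|\D f\|_{|\alpha|-1}$
 for $1\le|\alpha|\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Sobolev and H\"older inequalities,
$|f_1f_2|_2\le C\|f_1\|_{m_1}\|f_2\|_{m_2}$ when $m_1,m_2\ge0$ and
$m_1+m_2>d/2$. Apply this to each Leibniz term in which $a$ is differentiated.
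One can take $m_1+m_2\ge k$ in (a), and $m_1+m_2=s-1$ in (c). For (b), write
$\D(af)=a\D f+f\D a$. Part (a) gives the algebra property and the case $m=k$.
For $m=1$, use $|f\D a|_2\le|f|_{2^*}|\D a|_d$ and $H^{k-1}\subset L^d$.
\end{proof}

The second lemma is due to Bourdaud \cite{Bo}; see also \cite{BM}. We include
the proof.

\begin{lemma}\label{super}
Let $m\ge2$, $f\in H^m_\loc(\R)$ and $\|N\|_{\Gamma_m}\le L$. Then
$\|f(N)\|_{\Gamma_m}\le C_{d,m,L}\|f\|_{H^m(-L,L)}$.
\end{lemma}

\begin{proof}
By density we may take $f$ smooth, and we normalize $\|f\|_{H^m(-L,L)}=1$. For
$1\le|\alpha|\le m$, the derivative $\pa^\alpha f(N)$ is a linear combination
of terms
\[
f^{(k)}(N)\,\pa^{\alpha_1}N\cdots\pa^{\alpha_k}N,\qquad
\alpha_1+\dots+\alpha_k=\alpha,\quad\alpha_j\ne0 .
\]
By \eqref{GN} with $l=|\alpha|$ and H\"older's inequality, the product of the
derivatives of $N$ is bounded in $L^2$. The factor $f^{(k)}(N)$ is bounded if
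$k<m$. If $k=m$, the term is at most $C|f^{(m)}(N)|\sum_j|\pa_jN|^m$. The
function $\psi(\zeta)=\int_0^\zeta|f^{(m)}|^2$ satisfies $|\psi|\le1$ on
$[-L,L]$, and $\psi(N)(\pa_jN)^{2m-1}\in W^{1,1}$ by \eqref{GN}. Integrating by
parts,
\begin{align*}
\int|f^{(m)}(N)|^2(\pa_jN)^{2m}
&=-(2m-1)\int\psi(N)(\pa_jN)^{2m-2}\pa_j^2N\\
&\le(2m-1)|\D N|_{2m}^{2m-2}|\D^2N|_m ,
\end{align*}
which is bounded by \eqref{GN}.
\end{proof}

The third lemma applies this to the densities.

\begin{lemma}\label{power}
Let $f=f_\nu$ and $p=p_\nu$. If $\|N\|_{X_s},\|N'\|_{X_s}\le R$, then
\[
\|f(N)\|_s\le CR^p,\qquad
\|f(N)-f(N')\|_{m-1}\le CR^{p-1}\|N-N'\|_{X_m}\quad\text{for }m\in\{1,s\}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $R=1$. The last condition in \eqref{par} says that
$f\in H^s_\loc(\R)$. So Lemma~\ref{super} bounds $f(N)$ in $\Gamma_s$, and
$a=\int_0^1f'(N'+\tau(N-N'))\rd\tau$ in $\Gamma_{s-1}$. Since $p>3$ and
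$d\ge3$, both $2p$ and $d(p-1)$ exceed $2^*$. As
$X_s\subset L^{2^*}\cap L^\infty$, we find that $f(N)$ is bounded in $L^2$ and
$a$ in $L^d$. Now $f(N)-f(N')=a(N-N')$. Its $L^2$ norm is at most
$|a|_d|N-N'|_{2^*}$, and its $X_{s-1}$ norm is at most $C\|N-N'\|_{X_{s-1}}$ by
Lemma~\ref{prod}(b).
\end{proof}

The last lemma concerns changes of variables.

\begin{lemma}\label{change}
Let $\Phi$ be a diffeomorphism of $\R^d$ with
$\|(\D\Phi,(\D\Phi)^{-1})\|_\Gamma\le L$. Then $f\mapsto f\circ\Phi$ is an
isomorphism of $L^\ell$ for $1\le\ell\le\infty$, and of $H^m$, $X_m$ and
$\Gamma_m$ for integers $1\le m\le s+1$. Its norm and that of its inverse are
bounded in terms of $L$, $d$ and $s$.
\end{lemma}

\begin{proof}
The Jacobian of $\Phi$ is bounded above and below, which settles $L^\ell$, and
in particular $H^0$. Suppose that the claim holds for $H^m$, where
$0\le m\le s$. We have $\D(f\circ\Phi)=(\D\Phi)^\top(\D f)\circ\Phi$, and
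multiplication by $(\D\Phi)^\top$ is an isomorphism of $H^m$ by
Lemma~\ref{prod}(a). So $\|\D(f\circ\Phi)\|_m$ and $\|\D f\|_m$ are comparable,
one being finite exactly when the other is. This proves the claim for
$H^{m+1}$, $X_{m+1}$ and $\Gamma_{m+1}$.
\end{proof}

\end{document}
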